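\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\small

\title{\bf Optimal bounds for random sections of isotropic convex bodies\\ and of their centroid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $K$ be an isotropic convex body in $\R^n$, not necessarily symmetric. We prove that, for all
$1\ls k\ls n-1$ and $s\gr 1$, a random subspace $F$ of codimension $k$ satisfies
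$$K\cap F\subseteq Cs\sqrt{\frac nk\log\frac{en}{k}}\,\sqrt nL_K\,(B_2^n\cap F)$$
with probability at least $1-s^{-k}$. The cross-polytope shows that the radius and the probability are both optimal,
up to the value of $C$. We also obtain optimal bounds, for all $q$ and $k$, for random sections of the centroid bodies
$Z_q(\mu)$ of an isotropic log-concave measure $\mu$ and of their polars. The same estimates show that the mean width
of $Z_q(\mu)$ is of order $\sqrt q$ for all $q\ls n/\log n$, and this range cannot be enlarged.
\end{abstract}

\section{Introduction}

Let $K$ be an isotropic convex body in $\R^n$. This means that $K$ has volume $1$ and barycenter $0$, and that
$\int_K\langle x,\theta\rangle^2dx$ takes the same value $L_K^2$ for all unit vectors $\theta$. Klartag and Lehec
\cite{KL}, building on work of Guan \cite{Guan}, proved that $L_K$ is bounded by an absolute constant. We keep $L_K$ in
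our statements, since this fact is not needed in the proofs. We write $R(T)=\max\{|x|:x\in T\}$ for the radius of a compact
set $T$. By \cite{KLS} one has $R(K)\ls(n+1)L_K$, while a typical point of $K$ has norm of order $\sqrt nL_K$. This
article describes how the radius passes from the first value to the second when $K$ is cut by a random subspace
$F\in G_{n,n-k}$ of growing codimension $k$.

\medskip

\noindent{\bf Radius of random sections of isotropic convex bodies.}
For symmetric $K$, a result of Litvak, V.~Milman and Pajor \cite{LMP} gives $R(K\cap F)\ls C(n/k)^{3/2}\sqrt nL_K$ for a
random $F$. Giannopoulos, Hioni and Tsolomitis \cite[Theorem 1.2]{GHT} improved this to
\begin{equation}\label{eq:GHT}R(K\cap F)\ls \frac{Cn}{\max\{k,\sqrt n\}}\,\sqrt nL_K,\end{equation}
with probability at least $1-e^{-\sqrt n}$. They asked \cite[Question 1.1]{GHT} whether the factor in front of
$\sqrt nL_K$ can be lowered to $C\sqrt{n/k}$.

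Another bound comes from the low $M^*$-estimate \cite{PT} and an upper bound for the mean width $w(K)$. E.~Milman
\cite{EM} showed that $w(K)\ls C\sqrt n(\log n)^2L_K$, and Bizeul \cite{Biz} recently obtained the optimal estimate
$w(K)\ls C\sqrt{n\log n}\,L_K$. The latter yields
\begin{equation}\label{eq:Biz}R(K\cap F)\ls C\sqrt{\frac nk\log n}\,\sqrt nL_K\end{equation}
with probability at least $1-e^{-ck}$. As far as we know, \eqref{eq:GHT} and \eqref{eq:Biz} are the best available bounds
in the isotropic position.

In the other direction, the theorem of Garnaev and Gluskin \cite{GG} on the widths of $B_1^n$ shows that the question of
\cite{GHT} has a negative answer as stated: the cross-polytope forces an extra factor $\sqrt{\log(en/k)}$. Our first
result says that no isotropic convex body does worse than the cross-polytope.

\begin{theorem}\label{th:main}
Let $K$ be an isotropic convex body in $\R^n$, let $1\ls k\ls n-1$ and let $s\gr1$. With probability at least $1-s^{-k}$,
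a random $F\in G_{n,n-k}$ satisfies
\begin{equation}\label{eq:main}
R(K\cap F)\ls\max_{x\in K}\,{\rm diam}\big(K\cap(x+F)\big)\ls Cs\sqrt{\frac nk\log\frac{en}{k}}\,\sqrt nL_K,
\end{equation}
where $C>0$ is an absolute constant.
\end{theorem}

No symmetry is assumed. For $s=e$ the probability is $1-e^{-k}$, and \eqref{eq:main} contains both \eqref{eq:GHT} and
\eqref{eq:Biz}. For example, when $k\simeq n/\log n$ these two bounds give $\sqrt n\log n$, whereas \eqref{eq:main} gives
$\sqrt{n\log n\log\log n}$.

The theorem is optimal for every $k$. Write $r_{n,k}=n\sqrt{\log(en/k)/k}$ and let $K$ be the isotropic cross-polytope. Then
every $F\in G_{n,n-k}$ satisfies $R(K\cap F)\gr c\min\{n,r_{n,k}\}$. Moreover, the event $R(K\cap F)\gr sr_{n,k}$ has
probability at least $(c/s)^k$ whenever $s\gr1$ and $sr_{n,k}\ls cn$. See Section 6.

The closest earlier work is that of Paouris and Pathak \cite{PP}. They showed that every convex body has {\it some}
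position, an extension of Bobkov's maximal Gaussian measure position, in which the random sections of the body and of its
polar have radii of the optimal order. Their results do not concern the isotropic position. We follow their plan of bounding
the mean width of the intersections of the body with Euclidean balls, through a Gaussian comparison inequality with an
error term. Their proof and Bizeul's rest on stochastic localization. The proof of Theorem \ref{th:main}, given in Section 3,
uses instead a sum of independent copies of a score function and the matrix Chernoff inequality. It needs only classical
tools, and it also gives an elementary proof of Bizeul's estimate.

\medskip

\noindent{\bf Radius of random sections of $L_q$-centroid bodies and their polars.}
Let $\mu$ be an isotropic log-concave probability measure on $\R^n$. For $q\gr1$, the centroid body $Z_q(\mu)$ has support
function $y\mapsto\|\langle\cdot,y\rangle\|_{L_q(\mu)}$. It was shown in \cite[Theorem 1.3]{GHT} that, for $q\ls n$, a random
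section of $Z_q(\mu)$ of codimension $k=\gamma n$ has radius $O(\gamma^{-2}\log^{5/2}(c/\gamma)\sqrt q)$. Sections of the polar
body $Z_q^\circ(\mu)$ were studied in \cite{GM} and \cite{GHT}. In Section 4 we determine the worst case for all $q$ and $k$.
It is governed by the quantity
\begin{equation}\label{eq:delta}\delta_q(n,k)=\Big(\frac{n}{qk}+\frac{\log(en/k)}{k}\Big)^{1/2},\qquad 1\ls q\ls\infty.\end{equation}

\begin{theorem}\label{th:Zq}
Let $\mu$ be an isotropic log-concave probability measure and let $K$ be an isotropic convex body in $\R^n$. Let
$1\ls q<\infty$, $1\ls k\ls n-1$ and $s\gr1$. Each of the following holds for a random $F\in G_{n,n-k}$ with probability at
least $1-s^{-k}$:
\begin{enumerate}
\item[{\rm(i)}] $R(Z_q(\mu)\cap F)\ls Cs\,q\,\delta_q(n,k)$;
\item[{\rm(ii)}] $R(Z_q^\circ(\mu)\cap F)\ls Cs\,\delta_q(n,k)$;
\item[{\rm(iii)}] $R(K^\circ\cap F)\ls Cs\,\delta_\infty(n,k)/L_K$.
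\end{enumerate}
Here $C>0$ is an absolute constant.
\end{theorem}

For $k=\gamma n$ and $q\ls n/\log(e/\gamma)$, the bound in (i) is $Cs\sqrt{q/\gamma}$, with no logarithmic factor. Together
with the trivial bounds $R(Z_q(\mu))\ls Cq$, $R(Z_q^\circ(\mu))\ls C$ and $R(K^\circ)\ls C/L_K$, the three estimates are optimal
in the same sense as Theorem \ref{th:main}. The extremal examples are the product exponential measure for (i), and the cube for
(ii) and (iii).

The main new step is Proposition \ref{prop:laplace}, which bounds the logarithmic Laplace transform of $\mu$ at the score of a
Gaussian convolution of $\mu$. Unlike Theorem \ref{th:main}, Theorem \ref{th:Zq} and the two theorems below also use a recent
result, the dimension-free bound for third moments of log-concave measures (Theorem \ref{th:kappa}).

\medskip

\noindent{\bf Mean width and random projections of $L_q$-centroid bodies.}
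Paouris \cite{Pao06} proved that $w(Z_q(\mu))\simeq\sqrt q$ for $q\ls\sqrt n$. For larger $q$, E.~Milman \cite{EM} obtained
bounds with additional logarithmic factors. The best estimate known to us is $w(Z_q)\ls C\sqrt{q\log(eq)}$, which Giannopoulos,
Pafis and Tziotziou \cite{GPT} derived from Bizeul's theorem. We prove the sharp bound.

\begin{theorem}\label{th:width}
Let $\mu$ be an isotropic log-concave probability measure on $\R^n$, $n\gr2$. For every $q\gr1$,
\begin{equation}\label{eq:width}
w(Z_q(\mu))\ls C\Big(\sqrt q+q\sqrt{\frac{\log n}{n}}\Big)\qquad\hbox{and}\qquad
w(Z_q^\circ(\mu))\ls C\Big(\frac1{\sqrt q}+\sqrt{\frac{\log n}{n}}\Big).
\end{equation}
In particular, $w(Z_q(\mu))\simeq\sqrt q$ and $w(Z_q^\circ(\mu))\simeq1/\sqrt q$ for all $1\ls q\ls n/\log n$.
\end{theorem}

Both inequalities are attained, up to constants, for every $q$. The case $q\simeq n$ corresponds to the estimates of Bizeul
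\cite{Biz} and of Bizeul and Klartag \cite{BK}. As an application we bound all moments of all linear functionals from a random
subspace.

\begin{theorem}\label{th:proj}
Let $\mu$ be an isotropic log-concave probability measure on $\R^n$ and let $1\ls k\ls n-1$. With probability at least
$1-e^{-k}/n$, a random $F\in G_{n,k}$ satisfies
$$\|\langle\cdot,\theta\rangle\|_{L_q(\mu)}\ls C\Big(\sqrt q+q\sqrt{\frac{k+\log n}{n}}\Big)$$
for all unit vectors $\theta\in F$ and all $q\gr1$.
\end{theorem}

Thus the moments have Gaussian growth up to the order $n/(k+\log n)$. The last two theorems are proved in Section 5.

\section{Notation and preliminaries}

We write $|x|$ for the Euclidean norm and $B_p^n$ for the unit ball of $\ell_p^n$. The Haar probability measure on the
Grassmannian $G_{n,k}$ is $\nu_{n,k}$, and $P_F$ is the orthogonal projection onto $F$. The symbols $c,C,c_1,C_1,\dots$ stand
for positive absolute constants, not necessarily the same at each occurrence, and $a\simeq b$ means $ca\ls b\ls Ca$. For
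symmetric matrices, $\preceq$ is the positive semidefinite order, $\langle A,B\rangle=\tr(AB)$, and $A_+$ is the positive part of
$A$. The letter $G$ denotes a standard Gaussian vector in $\R^n$, independent of all other random variables.

\medskip

\noindent{\bf Convex bodies.} Let $T\subset\R^n$ be nonempty and compact. Its support function is
$h_T(y)=\max_{x\in T}\langle x,y\rangle$, and its mean width $w(T)$ is the average of $h_T$ over the sphere $S^{n-1}$. If $T$ is a
convex body with $0$ in its interior, then $T^\circ=\{h_T\ls1\}$ is its polar and $\|\cdot\|_T=h_{T^\circ}$ is its gauge. We set
$$\ell(T)=\E h_T(G)\simeq\sqrt n\,w(T),\qquad \ell_r(T)=\sup_{x\in T}\ell\big(T\cap(x+rB_2^n)\big),$$
and we call $\ell_r(T)$ the local width of $T$. Both quantities are translation invariant and increasing in $T$, and
$\ell_r(\lambda T)=\lambda\ell_{r/\lambda}(T)$ for $\lambda>0$.

\medskip

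\noindent{\bf Gaussian inequalities.} We use the following standard facts; see \cite{AGM}. Let $\Gamma$ be a $k\times n$ matrix
with independent standard Gaussian entries. For $k<n$, its kernel has distribution $\nu_{n,n-k}$. By Sudakov's inequality, $T$ can
be covered by at most $\exp(C\ell(T)^2/\rho^2)$ balls of radius $\rho$ with centers in $T$. By Chevet's inequality and Gaussian
concentration,
\begin{equation}\label{eq:chevet}\Big(\E\max_{v\in T}|\Gamma v|^k\Big)^{1/k}\ls C\big(\ell(T)+\sqrt k\,R(T)\big).\end{equation}
A standard Gaussian vector $g$ in $\R^k$ satisfies
\begin{equation}\label{eq:smallball}
\big(c\min\{1,u/\sqrt k\}\big)^k\ls\Prob(|g|\ls u)\ls\big(\sqrt e\,u/\sqrt k\big)^k,\qquad u>0.\end{equation}
Finally, the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} gives, for every smooth Lipschitz function $f$,
\begin{equation}\label{eq:MP}\E e^{f(G)-\E f(G)}\ls\E e^{\pi^2|\nabla f(G)|^2/8}\ls\E e^{2|\nabla f(G)|^2}.\end{equation}

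\medskip

\noindent{\bf Log-concave probability measures.} A log-concave probability measure $\mu$ on $\R^n$ is isotropic if it has
barycenter $0$ and covariance matrix $I$. For an isotropic convex body $K$, the uniform probability measure on $K/L_K$ is
isotropic. Borell's lemma gives
\begin{equation}\label{eq:borell}Z_p(\mu)\subseteq Z_q(\mu)\subseteq C_1\frac qpZ_p(\mu),\qquad1\ls p\ls q,\end{equation}
so that $cB_2^n\subseteq Z_q(\mu)\subseteq CqB_2^n$ for isotropic $\mu$. We refer to \cite{BGVV} for these facts. The next theorem
was proved by Letwin \cite{Let}, by an adaptation of an argument of Chen and Klartag \cite{CK}. A proof also appears in
\cite[Appendix A]{Biz}. With another constant, it follows as well from the solution of the Kannan--Lov\'asz--Simonovits
conjecture; see \cite{BKL}.

\begin{theorem}[Letwin]\label{th:kappa}
If $X$ is an isotropic log-concave random vector in $\R^n$ and $\theta\in S^{n-1}$, then
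$\|\E\,\langle X,\theta\rangle\,X\otimes X\|_{\rm HS}^2\ls8$.
\end{theorem}

\noindent{\bf Gaussian convolutions and their scores.} Let $X$ have an isotropic log-concave law $\mu$, and let $t>0$. We define
\begin{equation}\label{eq:U}U(z)=-\log\int e^{-t|z-x|^2/2}\,d\mu(x),\qquad Y=X+\frac{G}{\sqrt t},\qquad S=\nabla U(Y).\end{equation}
The vector $Y$ has density $(t/2\pi)^{n/2}e^{-U}$, and we call $S$ the {\it score} of $\mu$ with parameter $t$. The function $U$ is
smooth and nonnegative, and it is convex by Pr\'ekopa's theorem. Let $a(z)$ and $A(z)$ be the conditional mean and covariance of
$X$ given $Y=z$. Differentiating \eqref{eq:U} we get
\begin{equation}\label{eq:hess}\nabla U(z)=t(z-a(z)),\qquad0\preceq\nabla^2U(z)=tI-t^2A(z)\preceq tI.\end{equation}
Also $\E A(Y)\preceq I$, by the law of total variance.

An integrable random symmetric matrix $\tau$ is called a {\it Stein kernel} for a square integrable random vector $V$, defined on
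the same probability space, if
$$\E\langle V,\nabla\phi(V)\rangle=\E\langle\tau,\nabla^2\phi(V)\rangle$$
for every $C^2$ function $\phi$ with bounded Hessian. Linear functions $\phi$ show that then $\E V=0$. Integration by parts against
$e^{-U}$ shows that $\nabla^2U(Y)$ is a Stein kernel for $S$; this observation is due to Fathi \cite{Fat}. If the pairs
$(V_i,\tau_i)$ are independent, then conditioning on all of them but one shows that $\sum\tau_i$ is a Stein kernel for $\sum V_i$.

\section{Random sections of isotropic convex bodies}

We first bound the local widths of $K-K$, and then we pass from local widths to sections. The first lemma compares a random vector
with a Gaussian one. Comparisons of this type with martingales were used in \cite{EL}, \cite{BK} and, with an error term, in
\cite{PP}. Part (ii) is needed only in Section 4.

\begin{lemma}\label{lem:compare}
Let $T\subset\R^n$ be compact and convex, and let $\sigma,r>0$. Then
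\begin{equation}\label{eq:compare}\sigma\,\ell_r(T)\ls\E h_T(V)+r\sqrt\Delta\end{equation}
in each of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $V$ has a Stein kernel $\tau$, and $\Delta=\E\tr(\sigma^2I-\tau)_+$;
\item[{\rm(ii)}] $V=\int_0^tA_u\,dW_u$, where $W$ is a Brownian motion and $(A_u)$ is a bounded, continuous, adapted process of
symmetric matrices, and $\Delta=\int_0^t\E\tr(t^{-1}\sigma^2I-A_u^2)_+\,du$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\E V=0$, the right-hand side does not change when $T$ is translated. So we may assume that $0\in T$ and bound
$\sigma\ell(T\cap rB_2^n)$. For $\eps>0$ let
$$\phi(y)=\max_{x\in T}\Big(\langle x,y\rangle-\frac\eps2|x|^2\Big),\qquad\hbox{so that}\qquad
h_{T\cap rB_2^n}-\frac{\eps r^2}2\ls\phi\ls h_T.$$
It suffices to show that
\begin{equation}\label{eq:phi}\E\phi(V)-\E\phi(\sigma G)\gr-\frac{\Delta}{2\eps},\end{equation}
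because \eqref{eq:compare} then follows by optimizing in $\eps$.

The function $\phi$ is convex and Lipschitz, and $|y|^2/(2\eps)-\phi(y)=\frac\eps2{\rm dist}(y/\eps,T)^2$ is also convex. After
mollification we may therefore assume in \eqref{eq:phi} that $\phi$ is smooth, with $0\preceq\nabla^2\phi\preceq I/\eps$. Note that
$\langle M,H\rangle\gr-\eps^{-1}\tr(-M)_+$ whenever $M$ is symmetric and $0\preceq H\preceq I/\eps$.

In case (i), set $V_u=\sqrt u\,V+\sigma\sqrt{1-u}\,G$. The Stein identities for $V$ and $G$ give, for $0<u<1$,
$$\frac d{du}\E\phi(V_u)=\frac12\E\langle\tau-\sigma^2I,\nabla^2\phi(V_u)\rangle\gr-\frac\Delta{2\eps}.$$
In case (ii), set $M_u=\int_0^uA_v\,dW_v$ and $\psi_u(y)=\E\phi(y+\sigma\sqrt{1-u/t}\,G)$. Then
$0\preceq\nabla^2\psi_u\preceq I/\eps$, and It\^o's formula gives
$$\E\phi(V)-\E\phi(\sigma G)=\frac12\int_0^t\E\langle A_u^2-t^{-1}\sigma^2I,\nabla^2\psi_u(M_u)\rangle\,du\gr-\frac\Delta{2\eps}.$$
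In both cases we obtain \eqref{eq:phi}.
\end{proof}

The next lemma is the only place in the proof of Theorem \ref{th:main} where we use that the measure comes from a convex body. It is
a smoothed form of the identity $\int_{\partial K}h_K(n_K)=n\,{\rm vol}(K)$, where $n_K$ is the outer normal. This identity is also
behind the heat flow argument of \cite{Biz}, and a vector closely related to $S$ appears in \cite{PP}.

\begin{lemma}\label{lem:score}
Let $K$ be an isotropic convex body and let $K_0=K/(\sqrt2L_K)$. Let $X=X_1-X_2$, where $X_1,X_2$ are independent and uniform on
$K_0$. Then $X$ is isotropic and log-concave, and its score with any parameter $t>0$ satisfies $\E h_{K_0-K_0}(S)\ls2n$.
\end{lemma}

\begin{proof}
The first assertion is clear. Fix $z\in\R^n$ and $x=x_1-x_2$ with $x_1,x_2\in K_0$. For $0\ls\lambda<1$ we have
$(1-\lambda)(K_0\times K_0)+\lambda(x_1,x_2)\subseteq K_0\times K_0$. A change of variables in $\R^{2n}$ then gives
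$$(1-\lambda)^{2n}\,\E e^{-t|z-X-\lambda(x-X)|^2/2}\ls\E e^{-t|z-X|^2/2}.$$
Equality holds at $\lambda=0$, so the derivative of the left-hand side at $0$ is nonpositive. That is,
$t\,\E[\langle z-X,x-X\rangle\mid Y=z]\ls2n$. By \eqref{eq:hess}, this reads
$$\langle\nabla U(z),x\rangle\ls2n+t\,\E[\langle Y-X,X\rangle\mid Y=z].$$
We take the maximum over $x$ and average over $z=Y$. The last term has mean zero, since $Y-X$ is centered and independent of $X$.
\end{proof}

The Stein kernel of $S$ may be degenerate. However, it is positive semidefinite and bounded, and its mean is nondegenerate. Hence the
sum of a few independent copies has very few small eigenvalues.

\begin{proposition}\label{prop:localK}
Let $K$ be an isotropic convex body in $\R^n$. For all $r>0$ and $m\gr1$,
\begin{equation}\label{eq:localK}\ell_r(K-K)\ls Cn\sqrt m\,L_K+r\sqrt n\,e^{-m}.\end{equation}
\end{proposition}

\begin{proof}
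Let $X$ be as in Lemma \ref{lem:score}, and set $T=K_0-K_0$, $t=1/2$ and $N=\lceil32m\rceil$. Let $Y_1,\dots,Y_N$ be independent
copies of $Y$, and put
$$V=\sum_{i=1}^N\nabla U(Y_i),\qquad H_i=2\nabla^2U(Y_i)=I-\tfrac12A(Y_i).$$
Then $\E h_T(V)\ls2nN$ by Lemma \ref{lem:score}, and $\tau=\frac12\sum H_i$ is a Stein kernel for $V$.

We have $0\preceq H_i\preceq I$ and $\E H_i\succeq I/2$. Since $e^{-u}\ls1-5u/8$ on $[0,1]$, it follows that
$\E e^{-H_i}\preceq e^{-5/16}I$. We now argue as Ahlswede and Winter \cite{AW}. Applying the Golden--Thompson inequality
$\tr e^{P+Q}\ls\tr(e^Pe^Q)$ to one summand at a time, we get $\E\tr\exp(-\sum H_i)\ls ne^{-5N/16}$. Take $\sigma^2=N/8$. As
$u_+\ls e^u$,
$$\Delta=\E\tr(\sigma^2I-\tau)_+=\frac12\,\E\tr\Big(\frac N4I-\sum H_i\Big)_+\ls\frac n2\,e^{-N/16}.$$
Lemma \ref{lem:compare}(i) now gives
$$\ell_r(T)\ls2n\sqrt{8N}+2r\sqrt{n/N}\,e^{-N/32}\ls33n\sqrt m+r\sqrt n\,e^{-m}.$$
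Since $K-K=\sqrt2L_KT$, the result follows by scaling.
\end{proof}

The low $M^*$-estimate would turn \eqref{eq:localK} into a bound that holds with probability $1-e^{-ck}$. To obtain the optimal
probability we use the following variant.

\begin{proposition}\label{prop:escape}
Let $T\subset\R^n$ be compact and convex, with $0\in T$. Assume that $a\gr0$ and $b>0$ satisfy
\begin{equation}\label{eq:hyp}\ell_r(T)\ls a+b\sqrt m+r\sqrt n\,e^{-m}\qquad\hbox{for all }r>0\hbox{ and }m\gr1.\end{equation}
Let $1\ls k\ls n-1$ and $\rho=\big(a+b\sqrt{\log(en/k)}\big)/\sqrt k$. Then, for every $r>0$,
$$\nu_{n,n-k}\big(\{F:R(T\cap F)\gr r\}\big)\ls(C\rho/r)^k.$$
\end{proposition}

\begin{proof}
Let $u\gr1$. We apply \eqref{eq:hyp} with radius $u\rho$ and $m=\log(en/k)+\log u$. Since $m\ls u\log(en/k)$ and
$u\sqrt ne^{-m}\ls\sqrt k$, we get
\begin{equation}\label{eq:growth}\ell_{u\rho}(T)\ls2\rho\sqrt{ku}.\end{equation}
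By \eqref{eq:growth} and Sudakov's inequality, for $j\gr1$ and $x\in T$ the set $T\cap(x+2^j\rho B_2^n)$ is covered by at most
$\exp(Ck2^{-j})$ balls of radius $2^{j-1}\rho$ with centers in $T$. Starting from a large $j$ and iterating, we cover $T$ by at most
$e^{Ck}$ balls of radius $\rho$.

We may assume that $r\gr4\rho$ and that $\Sigma=T\cap rS^{n-1}$ is nonempty. By the previous paragraph, $\Sigma$ has a $2\rho$-net
${\cal N}\subseteq\Sigma$ with at most $e^{Ck}$ points. Let $F=\ker\Gamma$. If $R(T\cap F)\gr r$, then $F$ meets $\Sigma$, because $T$
is convex and contains $0$. Hence
\begin{equation}\label{eq:event}\Gamma(x+v)=0\quad\hbox{for some }v\in D_x:=(T-x)\cap2\rho B_2^n\end{equation}
holds for at least one $x\in{\cal N}$.

Fix $x\in{\cal N}$. Let $P$ be the orthogonal projection onto $x^\perp$, and let $M=\max_{v\in D_x}|\Gamma Pv|$. By Jensen's inequality
and \eqref{eq:growth}, $\ell(PD_x)\ls\ell(D_x)\ls3\rho\sqrt k$. So \eqref{eq:chevet} gives $\E M^k\ls(C\rho\sqrt k)^k$. For $v\in D_x$
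we have $x+v=(1+\alpha)x+Pv$ with $|\alpha|\ls2\rho/r\ls1/2$. Therefore \eqref{eq:event} implies $|\Gamma x|\ls2M$. The vector
$\Gamma x/r$ is standard Gaussian in $\R^k$ and independent of $\Gamma P$. By \eqref{eq:smallball}, the probability of
\eqref{eq:event} is at most
$$\E\Big(\frac{2\sqrt e\,M}{r\sqrt k}\Big)^k\ls\Big(\frac{C\rho}r\Big)^k.$$
A union bound over ${\cal N}$ finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:main}.} The middle term of \eqref{eq:main} equals $R((K-K)\cap F)$, and the first inequality
holds because $0\in K$. By Proposition \ref{prop:localK}, the body $T=K-K$ satisfies \eqref{eq:hyp} with $a=0$ and $b=CnL_K$. The second
inequality now follows from Proposition \ref{prop:escape}. \hfill$\Box$

\begin{remark}
The choice $r=2(n+1)L_K$ and $m=\log(en)$ in \eqref{eq:localK} gives $w(K)\ls C\sqrt{n\log(en)}\,L_K$. This is Bizeul's theorem
\cite{Biz}, obtained here without Theorem \ref{th:kappa} and without stochastic calculus.
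\end{remark}

\section{Random sections of the centroid bodies and their polars}

In this section $\mu$ is an isotropic log-concave probability measure on $\R^n$, and $U,Y,S$ are defined by \eqref{eq:U}. To treat
$Z_q(\mu)$ without a logarithmic loss we need a substitute for Lemma \ref{lem:score} that improves as $t$ decreases. We will show that
$\E h_{Z_q(\mu)}(S)\ls C(q+tn)$ when $\mu$ is even.

We begin with the exponential integrability of $U$. The proof uses a random projection, in the spirit of Paouris' work on negative
moments \cite{Pao12}. Related covering estimates appear in \cite{GSTV}.

\begin{lemma}\label{lem:expU}
For every $t>0$ we have $\int e^{U/16}d\mu\ls5e^{Ctn}$.
\end{lemma}

\begin{proof}
Let $p\gr1$ be an integer and let $E$ be a Borel set with $\mu(E)\gr e^{-p}$. We claim that
\begin{equation}\label{eq:heavy}\mu(x+e^8\sqrt nB_2^n)\gr e^{-8p}\qquad\hbox{for some }x\in E.\end{equation}
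Let $\varphi$ be the density of $N(0,nI_p)$ on $\R^p$, and let $\Gamma$ be a $p\times n$ standard Gaussian matrix. For $w\in\R^p$ define
$$f(w)=\int_{\R^n}\varphi(w-\Gamma x)\,d\mu(x),\qquad g(w)=\int_E\varphi(w-\Gamma x)\,d\mu(x).$$
Since $\int g^2=\int_E\int_E(\varphi*\varphi)(\Gamma(x-y))\,d\mu(x)\,d\mu(y)$, averaging over $\Gamma$ gives
\begin{equation}\label{eq:collision}
\E\int g^2=(2\pi n)^{-p/2}J,\qquad\hbox{where}\quad J=\int_E\int_E\Big(2+\frac{|x-y|^2}n\Big)^{-p/2}d\mu(x)\,d\mu(y).\end{equation}

With probability at least $1/2$ we have $\|\Gamma\|_{\rm HS}^2\ls2np$. In that case $f$ is a log-concave probability density with
$\int|w|^2f\ls3np$. Gaussian densities maximize the entropy under this constraint, so $\|f\|_\infty\gr(6\pi en)^{-p/2}$. Integrating
the inequality $\sqrt{f(w)f(w_0)}\ls f((w+w_0)/2)$ in $w$, we get
$$\Big(\int\sqrt f\Big)^2\ls\frac{4^p}{\|f\|_\infty}\ls4^p(6\pi en)^{p/2}.$$
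By H\"older's inequality and $g\ls f$, we have $e^{-3p}\ls(\int g)^3\ls\int g^2\cdot(\int\sqrt f)^2$. Comparing with
\eqref{eq:collision}, we obtain
$$J\gr\tfrac12e^{-3p}4^{-p}(3e)^{-p/2}\gr e^{-7p}.$$
The pairs with $|x-y|>e^8\sqrt n$ contribute at most $e^{-8p}$ to $J$. The remaining pairs in $E\times E$ therefore have
$\mu\otimes\mu$-measure at least $e^{-7p}-e^{-8p}\gr e^{-8p}$, and \eqref{eq:heavy} follows by Fubini's theorem.

Put $b=e^{16}tn/2$. A point $x$ as in \eqref{eq:heavy} satisfies $U(x)\ls8p+b$. Hence $\mu(\{U>8p+b\})<e^{-p}$ for every integer
$p\gr1$, and
$$\int e^{(U-b)/16}d\mu\ls\sum_{p\gr0}e^{(p+1)/2}e^{-p}\ls5.\qedhere$$
\end{proof}

Let $\Lambda(y)=\log\int e^{\langle x,y\rangle}d\mu(x)$ be the logarithmic Laplace transform of $\mu$. It is convex and nonnegative, and
$\Lambda(0)=0$.

\begin{proposition}\label{prop:laplace}
Assume that $\mu$ is even. For all $t>0$ and $q\gr1$,
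$$\E\Lambda(S/96)\ls C(1+tn)\qquad\hbox{and}\qquad\E h_{Z_q(\mu)}(S)\ls C(q+tn).$$
\end{proposition}

\begin{proof}
{\it Step 1: two properties of $U$.} A smooth function $\psi\gr0$ with $\nabla^2\psi\preceq tI$ satisfies
\begin{equation}\label{eq:selfbound}|\nabla\psi|^2\ls2t\psi,\end{equation}
as one sees by evaluating $\psi$ at $z-\nabla\psi(z)/t$. Applied to $U$, this gives, for all $x,w\in\R^n$,
\begin{equation}\label{eq:shift}U(x+w)\ls U(x)+|\nabla U(x)|\,|w|+\frac t2|w|^2\ls2U(x)+t|w|^2.\end{equation}
We also have
\begin{equation}\label{eq:entropy}0\ls\E U(w+G/\sqrt t)-\frac n2\ls U(w).\end{equation}
Indeed, the middle expression is the relative entropy of $N(w,I/t)$ with respect to the law of $Y$, so it is nonnegative. The upper bound
follows from $\nabla^2U\preceq tI$ and Taylor's formula at $w$.

\smallskip

{\it Step 2: a self-bounding second difference.} Fix $w,x\in\R^n$. For $g\in\R^n$ write $z=w+g/\sqrt t$, and define
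$$f_\pm(g)=U(z\pm x)-U(z),\qquad E_\pm(g)=f_\pm(g)\mp\langle\nabla U(z),x\rangle,\qquad H=f_++f_-=E_++E_-.$$
By \eqref{eq:hess} we have $E_\pm\gr0$ and $0\ls H\ls t|x|^2$. We apply \eqref{eq:selfbound} to the nonnegative function
$y\mapsto U(z+y)-U(z)-\langle\nabla U(z),y\rangle$ at $y=\pm x$. This gives
$$|\nabla f_\pm(g)|^2=t^{-1}|\nabla U(z\pm x)-\nabla U(z)|^2\ls2E_\pm(g).$$
Consequently,
\begin{equation}\label{eq:grad}|\nabla f_+|^2\ls2H\qquad\hbox{and}\qquad|\nabla H|^2\ls4H.\end{equation}

In the rest of this step all functions are evaluated at $G$. By \eqref{eq:MP} and \eqref{eq:grad},
$$\E e^{H/16}\ls e^{\E H/16}\,\E e^{H/32}\ls e^{\E H/16}\big(\E e^{H/16}\big)^{1/2}.$$
As $H$ is bounded, we conclude that $\E e^{H/16}\ls e^{\E H/8}$. Let $\lambda=1/96$. Using \eqref{eq:MP} and \eqref{eq:grad} again, and then
Jensen's inequality, we get
$$\E e^{\lambda f_+}\ls e^{\lambda\E f_+}\,\E e^{4\lambda^2H}\ls e^{\lambda\E f_++8\lambda^2\E H}\ls e^{\lambda(2\E f_++\E f_-)}.$$
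By \eqref{eq:entropy}, \eqref{eq:shift} and the evenness of $U$, we have $\E f_\pm\ls U(w\pm x)\ls2U(x)+t|w|^2$. Since
$\langle\nabla U(z),x\rangle\ls f_+$, it follows that
\begin{equation}\label{eq:mgf}\E\exp\big(\lambda\langle\nabla U(w+G/\sqrt t),x\rangle\big)\ls\exp\Big(\frac{U(x)}{16}+\frac{t|w|^2}{32}\Big).\end{equation}

\smallskip

{\it Step 3: conclusion.} We integrate \eqref{eq:mgf} with respect to $d\mu(x)$. Jensen's inequality and Lemma \ref{lem:expU} give
$$\E\Lambda\big(\lambda\nabla U(w+G/\sqrt t)\big)\ls\frac{t|w|^2}{32}+\log5+Ctn.$$
Averaging over $w=X$ proves the first assertion.

For the second, suppose that $\Lambda(y)\ls q$. From $|u|^q\ls(q/e)^q(e^u+e^{-u})$ and the evenness of $\mu$ we get
$h_{Z_q(\mu)}(y)\ls2q$. If $q<\Lambda(y)<\infty$, then by convexity the same argument applies to $qy/\Lambda(y)$. Thus
$h_{Z_q(\mu)}\ls2(q+\Lambda)$ everywhere, and we use this at $S/96$.
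\end{proof}

To apply Lemma \ref{lem:compare} we must control the eigenvalues of $A(Y)$ for small $t$. Here we use Eldan's stochastic localization
\cite{Eld}, in the form of Lee and Vempala \cite{LV}. We recall the facts that we need; see \cite{KLnotes}.

Assume that $\mu$ has compact support. Let $\theta_t=tX+W'_t$, where $W'$ is a Brownian motion independent of $X$. Let $\mu_t$ be the
conditional law of $X$ given $(\theta_u)_{u\ls t}$. Its density with respect to $\mu$ is proportional to
$e^{\langle\theta_t,x\rangle-t|x|^2/2}$, so $\mu_t$ is log-concave. Let $a_t$ and $A_t$ be its barycenter and covariance matrix. Since
$\theta_t/t$ has the law of $Y$, the matrix $A_t$ has the law of $A(Y)$. There is a Brownian motion $W$ such that
\begin{equation}\label{eq:sde}da_t=A_t\,dW_t,\qquad dA_t=\int(x-a_t)^{\otimes2}\,\langle x-a_t,dW_t\rangle\,d\mu_t(x)-A_t^2\,dt,\end{equation}
with $a_0=0$ and $A_0=I$. The expected relative entropy $\E D(\mu_t\|\mu)$ is the mutual information between $X$ and $\theta_t$. Hence
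\begin{equation}\label{eq:info}\E D(\mu_t\|\mu)\ls\E D\big(N(tX,tI)\,\|\,N(0,tI)\big)=\frac{tn}2.\end{equation}

The following lemma is of the same kind as the eigenvalue estimates in \cite{Guan}, \cite{KL} and \cite{PP}. We give a proof of the form
that we need.

\begin{lemma}\label{lem:eigen}
There is an absolute constant $c_0\in(0,1/4)$ such that, if $\mu$ has compact support and $0<t\ls c_0$, then
$$\E\tr(A_t-2I)_++\E\tr\big(\tfrac12I-A_t\big)_+\ls2ne^{-c_0/t}.$$
\end{lemma}

\begin{proof}
The function $\chi(u)=\log(1+e^u)$ satisfies $u_+\ls\chi(u)\ls e^u$, $0<\chi''\ls\chi'\ls\chi$ and $\chi''(u)\ls e^{-|u|}$. For
$\beta\gr1$ let
$$f(\lambda)=\chi\big(\beta(\lambda-2)\big)+\chi\big(\beta(\tfrac12-\lambda)\big).$$
This function is convex, and it is increasing on $[5/4,\infty)$. For $\lambda>0$ we have
\begin{equation}\label{eq:f}
f(\lambda)\gr(\lambda-2)_++(\tfrac12-\lambda)_+,\qquad|f'|\ls\beta f,\qquad f''\ls\beta^2f,\qquad f''(\lambda)\ls5\beta^2/\lambda^2.\end{equation}
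The last bound holds because $\lambda^2e^{-|\lambda-2|}\ls4$ and $\lambda^2e^{-|\lambda-1/2|}\ls1$.

Let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of $A_t$. In an orthonormal basis of eigenvectors, let $T_{ijl}$ be the third moments
of $A_t^{-1/2}(x-a_t)$ under $\mu_t$. The tensor $T$ is symmetric, and Theorem \ref{th:kappa} gives $\sum_{j,l}T_{ijl}^2\ls8$ for every $i$.
By \eqref{eq:sde} and It\^o's formula, the drift of $\tr f(A_t)$ is
\begin{equation}\label{eq:drift}
-\sum_i\lambda_i^2f'(\lambda_i)+\frac12\sum_{i,j,l}d_{ij}\,\lambda_i\lambda_j\lambda_l\,T_{ijl}^2,\end{equation}
where $d_{ij}$ is the average of $f''$ over the interval with endpoints $\lambda_i$ and $\lambda_j$. Since $f'\gr0$ on $[5/4,\infty)$, the
first term of \eqref{eq:drift} is at most $2\beta^2\tr f(A_t)$. For the second we claim that
\begin{equation}\label{eq:triple}d_{ij}\,\lambda_i\lambda_j\lambda_l\ls64\beta^2\big(f(\lambda_i)+f(\lambda_j)+f(\lambda_l)\big).\end{equation}
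Let $\lambda_*=\max\{\lambda_i,\lambda_j,\lambda_l\}$. If $\lambda_*\ls4$, then \eqref{eq:triple} holds because
$d_{ij}\ls\beta^2\max\{f(\lambda_i),f(\lambda_j)\}$, by \eqref{eq:f} and the convexity of $f$. If $\lambda_*>4$, we average the last bound in
\eqref{eq:f} to get $d_{ij}\ls5\beta^2/(\lambda_i\lambda_j)$. The left-hand side of \eqref{eq:triple} is then at most
$5\beta^2\lambda_*\ls10\beta^2f(\lambda_*)$. This proves the claim.

By \eqref{eq:triple} and the symmetry of $T$, the drift is at most $(2+32\cdot3\cdot8)\beta^2\tr f(A_t)=770\beta^2\tr f(A_t)$. All coefficients
in \eqref{eq:sde} are bounded, so Gronwall's inequality gives
$$\E\tr f(A_t)\ls nf(1)\,e^{770\beta^2t}\ls2n\,e^{-\beta/2+770\beta^2t}.$$
Given $t\ls1/3080$, we choose $\beta=1/(3080t)$, and the right-hand side becomes $2ne^{-\beta/4}$. In view of the first inequality in
\eqref{eq:f}, the lemma holds with $c_0=1/12320$.
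\end{proof}

\begin{theorem}\label{th:local}
Let $\mu$ be an isotropic log-concave probability measure and let $K$ be an isotropic convex body in $\R^n$. For all $q\gr1$, $m\gr1$ and $r>0$,
\begin{align}
\ell_r(Z_q(\mu))&\ls C\big(\sqrt{qn}+q\sqrt m\big)+r\sqrt n\,e^{-m},\label{eq:loc1}\\
\ell_r(Z_q^\circ(\mu))&\ls C\big(\sqrt{n/q}+\sqrt m\big)+r\sqrt n\,e^{-m},\label{eq:loc2}\\
\ell_r(K^\circ)&\ls C\sqrt m/L_K+r\sqrt n\,e^{-m}.\label{eq:loc3}
\end{align}
\end{theorem}

\begin{proof}
If we condition $\mu$ on a large ball and put the result in isotropic position, then $Z_q(\mu)$ changes by a factor arbitrarily close to $1$.
So we may assume that $\mu$ has compact support. In the proofs of \eqref{eq:loc1} and \eqref{eq:loc2} we take
$$t=\min\Big\{\frac qn,\frac{c_0}{6m}\Big\},\qquad\hbox{so that}\qquad tn\ls q,\qquad\frac1{\sqrt t}\ls C\big(\sqrt{n/q}+\sqrt m\big),
\qquad e^{-c_0/(2t)}\ls e^{-3m}.$$

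{\it Proof of \eqref{eq:loc1}.} Let $\tilde\mu$ be the law of $(X-X')/\sqrt2$, where $X'$ is an independent copy of $X$. It is even, isotropic
and log-concave, and $Z_q(\mu)\subseteq\sqrt2Z_q(\tilde\mu)$ by Jensen's inequality. Thus we may assume that $\mu$ is even. We apply Lemma
\ref{lem:compare}(i) with $V=S$, $\tau=tI-t^2A(Y)$ and $\sigma^2=t/2$. Since $t\ls1/4$, Lemma \ref{lem:eigen} gives
$$\Delta=t^2\,\E\tr\Big(A(Y)-\frac1{2t}I\Big)_+\ls2t^2ne^{-c_0/t}.$$
Together with Proposition \ref{prop:laplace}, this shows that
$$\ell_r(Z_q(\mu))\ls\frac{C(q+tn)}{\sqrt t}+2r\sqrt{tn}\,e^{-c_0/(2t)},$$
and \eqref{eq:loc1} follows.

\smallskip

{\it Proof of \eqref{eq:loc2} and \eqref{eq:loc3}.} As in \cite{BK}, we use the martingale $a_t$. We apply Lemma \ref{lem:compare}(ii) with
$V=a_t$ and $\sigma^2=t/4$. For $\lambda\gr0$ we have $(\frac14-\lambda^2)_+\ls(\frac12-\lambda)_+$, so Lemma \ref{lem:eigen} gives
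$\Delta\ls2tne^{-c_0/t}$. Since $2\sqrt2e^{-3m}\ls e^{-m}$, every compact convex set $T$ satisfies
\begin{equation}\label{eq:bar}\ell_r(T)\ls\frac2{\sqrt t}\,\E h_T(a_t)+r\sqrt n\,e^{-m}\qquad\hbox{whenever }0<t\ls\frac{c_0}{6m}.\end{equation}
If $\mu$ is uniform on $K/L_K$, then $a_t\in K/L_K$, that is, $h_{K^\circ}(a_t)\ls1/L_K$. The choice $t=c_0/(6m)$ gives \eqref{eq:loc3}.

For \eqref{eq:loc2}, let $y\in Z_q^\circ(\mu)$. By \eqref{eq:borell}, $\|\langle\cdot,y\rangle\|_{L_j(\mu)}\ls\max\{1,C_1j/q\}$ for all $j\gr1$.
With $c_1=1/(2eC_1)$ we get
$$\int e^{c_1q\langle x,y\rangle}d\mu(x)\ls e^{c_1q}+\sum_{j\gr1}\frac{(c_1C_1j)^j}{j!}\ls e^{c_1q}+1\ls e^{2q}.$$
The variational formula for the relative entropy now gives $c_1q\langle a_t,y\rangle\ls D(\mu_t\|\mu)+2q$. We take the maximum over $y$ and use
\eqref{eq:info} and $tn\ls q$. This yields $\E h_{Z_q^\circ(\mu)}(a_t)\ls C$, and \eqref{eq:loc2} follows from \eqref{eq:bar}.
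\end{proof}

\noindent{\bf Proof of Theorem \ref{th:Zq}.} By Theorem \ref{th:local}, the bodies $Z_q(\mu)$, $Z_q^\circ(\mu)$ and $K^\circ$ satisfy
\eqref{eq:hyp} with $(a,b)$ equal to $C(\sqrt{qn},q)$, $C(\sqrt{n/q},1)$ and $(0,C/L_K)$ respectively. It remains to apply Proposition
\ref{prop:escape}. \hfill$\Box$

\begin{remark}
These estimates give a random quotient of subspace theorem in the isotropic position, with no symmetry assumption. For other positions see
\cite{MY} and \cite{PP}. Let $2k<n$, let $F\in G_{n,n-k}$ be random, and let $E$ be a random subspace of $F$ of codimension $k$ in $F$. Then
$H=E\oplus F^\perp$ has distribution $\nu_{n,n-k}$, and $(P_FK)\cap E=P_E(K\cap H)$. We apply Theorem \ref{th:Zq}(iii) to $F$ and Theorem
\ref{th:main} to $H$. With probability at least $1-2e^{-k}$, the body $(P_FK)\cap E$ lies between two Euclidean balls of $E$ centered at $0$
whose radii have ratio at most $C(n/k)\log(en/k)$.
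\end{remark}

\section{Mean width and random projections of the centroid bodies}

\noindent{\bf Proof of Theorem \ref{th:width}.} If $0\in T$ and $r\gr R(T)$, then $\ell_r(T)=\ell(T)$. We take $m=\log(en)$, with $r=Cq$ in
\eqref{eq:loc1} and $r=C$ in \eqref{eq:loc2}. Dividing by $\sqrt n$, we obtain \eqref{eq:width}. For $q\ls n/\log n$ this reads
$w(Z_q(\mu))\ls C\sqrt q$ and $w(Z_q^\circ(\mu))\ls C/\sqrt q$. The reverse inequalities follow from $w(T)w(T^\circ)\gr1$, which is a consequence
of $h_Th_{T^\circ}\gr1$ on the sphere and of the Cauchy--Schwarz inequality. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{th:proj}.} We use the standard bound for random projections of a symmetric convex body $T$ (see
\cite[Proposition 5.7.1]{AGM}). For every $u\gr k$, a random $F\in G_{n,k}$ satisfies
\begin{equation}\label{eq:rproj}R(P_FT)\ls C\big(w(T)+R(T)\sqrt{u/n}\big)\end{equation}
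with probability at least $1-e^{-u}$. Let $u_0=k+\log n$ and $q_0=n/u_0$. If $q_0<1$, the theorem follows from $R(Z_q(\mu))\ls Cq$.

Otherwise, for each $j\gr0$ with $q_j:=2^{-j}q_0\gr1$, we apply \eqref{eq:rproj} to $T=Z_{q_j}(\mu)$ with $u=2n/q_j=2^{j+1}u_0$. Since
$q_j\ls n/\log n$, Theorem \ref{th:width} shows that
$$R\big(P_FZ_{q_j}(\mu)\big)\ls C\sqrt{q_j}\qquad\hbox{for all such }j,$$
outside a set of measure at most $\sum_{j\gr0}\exp(-2^{j+1}u_0)\ls e^{-u_0}=e^{-k}/n$. By \eqref{eq:borell}, we then have
$R(P_FZ_q(\mu))\ls C\sqrt q$ for $1\ls q\ls q_0$, and $R(P_FZ_q(\mu))\ls Cq/\sqrt{q_0}$ for $q\gr q_0$. This is the assertion. \hfill$\Box$

\section{Optimality of the estimates}

For $1\ls q\ls\infty$ let $T_q=B_1^n+q^{-1/2}B_2^n$, so that $T_\infty=B_1^n$. Each of the four bodies in Theorems \ref{th:main} and
\ref{th:Zq} can be made to contain a suitable multiple of $T_q$.
\begin{itemize}
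\item The isotropic cross-polytope contains $cnT_\infty$, and its isotropic constant is of order $1$.
\item The polar of the cube $[-\frac12,\frac12]^n$ is $2T_\infty$.
\item If $\mu$ is the isotropic product of symmetric exponential measures, then
$\|\langle\cdot,y\rangle\|_{L_q(\mu)}\simeq q\|y\|_\infty+\sqrt q|y|$ by \cite{GK}. Hence $Z_q(\mu)\supseteq cqT_q$.
\item If $\mu$ is uniform on $[-\sqrt3,\sqrt3]^n$, then $Z_q(\mu)\subseteq C(B_\infty^n\cap\sqrt qB_2^n)$. Hence $Z_q^\circ(\mu)\supseteq cT_q$.
\end{itemize}
Since $w(T_q)\simeq\sqrt{\log n/n}+q^{-1/2}$, the last two examples show that \eqref{eq:width} is sharp for every $q$. The optimality of Theorems
\ref{th:main} and \ref{th:Zq} follows from the next proposition.

\begin{proposition}\label{prop:lower}
Let $1\ls q\ls\infty$, $1\ls k\ls n-1$ and $\delta=\delta_q(n,k)$. Then:
\begin{enumerate}
\item[{\rm(i)}] $R(T_q\cap F)\gr c\min\{1,\delta\}$ for every $F\in G_{n,n-k}$;
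\item[{\rm(ii)}] $\nu_{n,n-k}\big(\{F:R(T_q\cap F)\gr r\}\big)\gr\big(c\min\{1,\delta/r\}\big)^k$ for every $0<r\ls1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\delta^2=\delta_\infty^2+\eta^2$, where $\delta_\infty=\delta_\infty(n,k)$ and $\eta=\sqrt{n/(qk)}$. It is enough to prove each statement
with $\delta_\infty$ in place of $\delta$ and, for $q<\infty$, with $\eta$ in place of $\delta$.

\smallskip

(i) The bound $R(B_1^n\cap F)\gr c\min\{1,\delta_\infty\}$ is the theorem of Garnaev and Gluskin \cite{GG}. If $k>n/2$, then
$R(T_q\cap F)\gr q^{-1/2}\gr\eta/\sqrt2$. If $k\ls n/2$, we choose a coordinate vector $e_i$ with $|P_{F^\perp}e_i|^2\ls k/n$ and set
$\lambda=\min\{1,\eta\}$. Then $\lambda P_Fe_i=\lambda e_i-\lambda P_{F^\perp}e_i$ belongs to $T_q\cap F$ and has norm at least $\lambda/\sqrt2$.

\smallskip

(ii) We start with $\delta_\infty$. It suffices to find $x\in F\setminus\{0\}$ with $\|x\|_1\ls|x|/r$. Let $F=\ker\Gamma$, and let
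$g_1,\dots,g_n\in\R^k$ be the columns of $\Gamma$. By a result of Gluskin \cite{Glu}, there are absolute constants $C_0,c_1>0$ such that, if
$n\gr C_0k$, then
$${\rm conv}\{\pm g_2,\dots,\pm g_n\}\supseteq c_1\sqrt{\log(en/k)}\,B_2^k$$
with probability at least $1/2$. Suppose that this inclusion holds and that $|g_1|\ls c_1\sqrt{\log(en/k)}/(2r)$. Then $F$ contains a vector
$x=(1,y)$ with $\|y\|_1\ls1/(2r)$, and this vector satisfies $\|x\|_1\ls1/r\ls|x|/r$. By independence and \eqref{eq:smallball}, this happens with
probability at least $(c\min\{1,\delta_\infty/r\})^k$.

If $n<C_0k$, then $\delta_\infty\simeq k^{-1/2}$. The intersection of $F$ with the span of the first $k+1$ coordinate vectors is a uniformly
distributed line. We may regard it as spanned by a standard Gaussian vector $x=(\gamma_0,\dots,\gamma_k)$. If $|\gamma_0|\gr\sqrt k$ and
$|\gamma_i|\ls1/(2r\sqrt k)$ for $1\ls i\ls k$, then $\|x\|_1\ls|\gamma_0|/r\ls|x|/r$. This event has probability at least
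$(c\min\{1,1/(r\sqrt k)\})^k$.

We turn to $\eta$. Let $\eps=\frac12\min\{1,1/(r\sqrt q)\}$. If $|P_{F^\perp}e_1|\ls\eps$, then $2rP_Fe_1$ belongs to $T_q\cap F$ and has norm at
least $r$. Write $G=(g',g'')\in\R^k\times\R^{n-k}$. Then $|P_{F^\perp}e_1|$ has the law of $|g'|/|G|$, so
$$\Prob\big(|P_{F^\perp}e_1|\ls\eps\big)\gr\Prob\big(|g'|\ls\eps\sqrt n/2\big)\,\Prob\big(|g''|\gr\sqrt n/2\big).$$
The last factor is at least $c^k$. Indeed, it is bounded below by an absolute constant if $k\ls n/2$, and it is always at least $e^{-Cn}$. By
\eqref{eq:smallball}, the product is at least $(c\min\{1,\eta/r\})^k$.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AW} R. Ahlswede and A. Winter, Strong converse for identification via quantum channels, IEEE Trans. Inform. Theory {\bf 48} (2002), 569--579.

\bibitem{AGM} S. Artstein-Avidan, A. Giannopoulos and V. D. Milman, {\it Asymptotic Geometric Analysis, Part I}, Math. Surveys Monogr. {\bf 202}, Amer. Math. Soc., 2015.

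\bibitem{Biz} P. Bizeul, Optimal $MM^*$ bounds for convex bodies, arXiv:2607.29458.

\bibitem{BK} P. Bizeul and B. Klartag, Distances between non-symmetric convex bodies: optimal bounds up to polylog, arXiv:2510.20511.

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture, arXiv:2610.05474.

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou, {\it Geometry of Isotropic Convex Bodies}, Math. Surveys Monogr. {\bf 196}, Amer. Math. Soc., 2014.

\bibitem{CK} Y. Chen and B. Klartag, Digesting the proof of the sharp thin-shell inequality, arXiv:2607.23307.

\bibitem{Eld} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, Geom. Funct. Anal. {\bf 23} (2013), 532--569.

\bibitem{EL} R. Eldan and J. Lehec, Bounding the norm of a log-concave vector via thin-shell estimates, Lecture Notes in Math. {\bf 2116} (2014), 107--122.

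\bibitem{Fat} M. Fathi, Stein kernels and moment maps, Ann. Probab. {\bf 47} (2019), 2172--2185.

\bibitem{GG} A. Yu. Garnaev and E. D. Gluskin, The widths of a Euclidean ball, Dokl. Akad. Nauk SSSR {\bf 277} (1984), 1048--1052.

\bibitem{GHT} A. Giannopoulos, L. Hioni and A. Tsolomitis, Geometry of random sections of isotropic convex bodies, arXiv:1601.02254.

\bibitem{GM} A. Giannopoulos and E. Milman, $M$-estimates for isotropic convex bodies and their $L_q$-centroid bodies, Lecture Notes in Math. {\bf 2116} (2014), 159--182.

\bibitem{GPT} A. Giannopoulos, M. Pafis and N. Tziotziou, Geometry of the subgaussian body of an isotropic convex body, arXiv:2608.10241.

\bibitem{GSTV} A. Giannopoulos, P. Stavrakakis, A. Tsolomitis and B.-H. Vritsiou, Geometry of the $L_q$-centroid bodies of an isotropic log-concave measure, Trans. Amer. Math. Soc. {\bf 367} (2015), 4569--4593.

\bibitem{Glu} E. D. Gluskin, Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces, Math. USSR Sb. {\bf 64} (1989), 85--96.

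\bibitem{GK} E. D. Gluskin and S. Kwapie\'n, Tail and moment estimates for sums of independent random variables with logarithmically concave tails, Studia Math. {\bf 114} (1995), 303--309.

\bibitem{Guan} Q. Guan, A note on Bourgain's slicing problem, arXiv:2412.09075.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, Discrete Comput. Geom. {\bf 13} (1995), 541--559.

\bibitem{KL} B. Klartag and J. Lehec, Affirmative resolution of Bourgain's slicing problem using Guan's bound, Geom. Funct. Anal. {\bf 35} (2025), 1147--1168.

\bibitem{KLnotes} B. Klartag and J. Lehec, Isoperimetric inequalities in high-dimensional convex sets, arXiv:2406.01324.

\bibitem{LV} Y. T. Lee and S. Vempala, Eldan's stochastic localization and the KLS conjecture: isoperimetry, concentration and mixing, Ann. of Math. {\bf 199} (2024), 1043--1092.

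\bibitem{Let} B. Letwin, The KLS constant is $O(\log^{1/4}n)$, arXiv:2607.24164.

\bibitem{LMP} A. E. Litvak, V. D. Milman and A. Pajor, The covering numbers and ``low $M^*$-estimate'' for quasi-convex bodies, Proc. Amer. Math. Soc. {\bf 127} (1999), 1499--1507.

\bibitem{EM} E. Milman, On the mean-width of isotropic convex bodies and their associated $L_p$-centroid bodies, Int. Math. Res. Not. (2015), 3408--3423.

\bibitem{MY} E. Milman and Y. Yifrach, Regular random sections of convex bodies and the random quotient-of-subspace theorem, J. Funct. Anal. {\bf 281} (2021).

\bibitem{PT} A. Pajor and N. Tomczak-Jaegermann, Subspaces of small codimension of finite-dimensional Banach spaces, Proc. Amer. Math. Soc. {\bf 97} (1986), 637--642.

\bibitem{Pao06} G. Paouris, Concentration of mass on convex bodies, Geom. Funct. Anal. {\bf 16} (2006), 1021--1049.

\bibitem{Pao12} G. Paouris, Small ball probability estimates for log-concave measures, Trans. Amer. Math. Soc. {\bf 364} (2012), 287--308.

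\bibitem{PP} G. Paouris and R. Pathak, Optimal mean width and metric entropy estimates for convex bodies, arXiv:2607.29522.

\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. {\bf 1206} (1986), 167--241.

\end{thebibliography}

\bigskip

\noindent{\bf Keywords:} Isotropic position, radius of random sections, centroid bodies, mean width, Stein kernels, stochastic localization.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A23; Secondary 46B06, 52A40, 60D05.

\end{document}
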